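\documentclass{article}
\usepackage{amsmath,amssymb}
\font\scap=cmcsc10
\def\ord{{\rm ord}}
\def\sect#1{\bigskip\noindent{\scap #1}\par\medskip}
\def\sub#1{\medskip\noindent{\sl #1}\par\smallskip}
\def\stat#1{\medskip\noindent{\bf #1.}\ }
\def\pf{\smallskip\noindent{\sl Proof.}\ }
\def\done{\hfill$\square$\par\medskip}

\begin{document}

\centerline{\bf An exact algorithm for the degree growth of rational mappings, and its limits}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\sl Abstract}
\smallskip

We give an algorithm that produces the exact degrees of the iterates of any dominant rational mapping from its singularity patterns. The mapping may be of any order and need not be invertible, and its singularities need not be confined. The equations always close, and they yield the generating function of the degrees. For a recurrence, we prove that the degree in the last initial value alone determines the dynamical degree. We then show that a singularity pattern can carry out an arbitrary computation. Consequently, in a sufficiently large fixed dimension, no algorithm can decide whether a singularity of a birational mapping is confined, whether its degrees obey a linear recurrence, whether its dynamical degree is algebraic, or whether two mappings have the same dynamical degree.

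\sect{1. Introduction}

Discrete integrability is usually recognised by two symptoms. The first is singularity confinement [1]: the information lost when an orbit meets a singularity is recovered a few steps later. The second, which came to the fore when confining mappings with chaotic behaviour were found [2], is slow growth of the degrees of the iterates [3]. If $\delta_n$ is the degree of the $n$th iterate as a mapping of projective space, the growth is measured by the dynamical degree
$$\lambda=\lim_{n\to\infty}\delta_n^{1/n}.$$
For birational mappings of the plane, the link between the two symptoms is explained by the theory of Diller and Favre [4].

Halburd [5] turned this link into a method of calculation, by counting the preimages of the values that occur in the singularity patterns. Grammaticos, Ramani, Carstea and Willox [6] recast his count as a very fast algorithm in integer arithmetic. They applied it with success to mappings of higher order and to one that is not birational. They left open whether the method extends to non-birational mappings in general. They also pointed out that, beyond order two, nothing guarantees that the degree they compute (in one initial value only) gives the right $\lambda$. A further difficulty is that the counting relations may be too few to determine the degrees [7].

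Rigorous versions of the count exist for confining three-point mappings [8] and for a class of lattice equations [9]. In higher dimension, degrees have been obtained from the orbits of contracted hypersurfaces by Bedford and Kim [10], and from indices attached to blow-ups by Alonso, Suris and Wei [11]. The work closest to ours is that of Takenawa [12], who formulates Halburd's method for birational mappings of any dimension in terms of divisorial valuations. He combines counting relations with relations describing the cancellation of common factors, and obtains closed systems under finite-type assumptions.

Our algorithm uses these same two kinds of relations. What we add is a canonical choice of unknowns for which they close with no assumption at all, for invertible and non-invertible mappings alike (Theorem 1). We also supply the guarantee that was missing in [6] (Theorem 2).

One may then hope to go further, and to extract from any given mapping a finite description of its patterns and the exact value of $\lambda$. Xie [13] has shown that $\lambda$ can always be computed to any prescribed precision. On the other hand it can be transcendental [14,\,15], which led the authors of [13] and [16] to doubt that a general exact procedure exists. We turn this doubt into a theorem. We construct birational mappings whose degrees record the run of an arbitrary counter machine (Theorem 3), and deduce that confinement and the basic exact questions on degree growth are undecidable (Theorem 4). Undecidability is known for the topological entropy of piecewise affine maps [17] and, recently, for questions on the orbits of points and subvarieties under polynomial maps [18,\,19]. We know of no earlier result of this kind for degree growth or for confinement.

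\sect{2. A reminder on singularities and degrees}

Let $\varphi=(F_1,\dots,F_N)$ be a dominant rational mapping of $\mathcal X=(\mathbb P^1)^N$ over $\mathbb C$, and write $\varphi^n=(x_{1,n},\dots,x_{N,n})$. We single out one initial variable $z$, and denote by $\mathbf d_n$ the column vector of the degrees in $z$ of the $x_{j,n}$. The main example is a recurrence
$$x_{n+N}=F(x_n,\dots,x_{n+N-1}),\eqno(1)$$
where $F$ depends on its first argument. In this case we take $z=x_{N-1}$, as in [6], and write $d_n=\deg_zx_n$.

A singularity pattern is computed by starting at a distance $\epsilon$ from a generic point of an irreducible hypersurface $D\subset\mathcal X$, and iterating. The order in $\epsilon$ of a rational function $R$ after $k$ steps is the valuation
$$(\varphi_*^k\ord_D)(R)=\ord_D(R\circ\varphi^k).$$
The limiting positions as $\epsilon\to0$ fill out the centre of this valuation.

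We call a valuation {\sl regular} if its centre is a hypersurface $D'$. It is then $m\,\ord_{D'}$ for a positive integer $m$, since every nonzero function is a power of a local equation of $D'$ times a unit. We call $D$ {\sl exceptional} if $\varphi_*\ord_D$ is not regular, that is, if a degree of freedom is lost. An exceptional hypersurface cannot meet a dense open set on which $\varphi$ is a morphism with finite fibres. Hence there are finitely many of them, $E_1,\dots,E_r$. Put
$$v_{i,k}=\varphi_*^k\ord_{E_i},$$
and let $\ell_i$ be the first $k\ge1$ for which $v_{i,k}$ is regular, or $\infty$ if there is none. The {\sl pattern} of $E_i$ is the list of the $v_{i,k}$ with $1\le k<\ell_i$. It is {\sl confined} if $\ell_i<\infty$.

Let us illustrate this on the first example of [6],
$$x_{n+2}\,x_n=1+1/x_{n+1}.\eqno(2)$$
In the coordinates $(x,y)=(x_n,x_{n+1})$ the exceptional lines are $E_1=\{y=-1\}$ and $E_2=\{y=0\}$. Starting from a generic $x_0=u$, the leading behaviours of $x_1,x_2,\dots$ are
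$$E_1:\ -1+\epsilon,\ -\frac\epsilon u,\ \frac u\epsilon,\ -\frac u\epsilon,\ \frac\epsilon u,\ -1-\epsilon,\ u;\qquad
E_2:\ \epsilon,\ \frac1{u\epsilon},\ \frac1\epsilon,\ u\epsilon,\ \frac1u.\eqno(3)$$
Thus $\ell_1=6$ and $\ell_2=4$. The second pattern is a piece of what is usually called a cyclic pattern. We shall never need the rest of it.

We now recall the count on which everything rests. Let $G$ be an effective divisor of multidegree $\mathbf g=(g_1,\dots,g_N)$, whose multihomogeneous equation has affine form $P$. The order of a valuation $v$ on a local equation of $G$ is
$$v(G)=v(P)+\sum_lg_l\max(0,-v(x_l)).$$
It is non-negative, and it is positive exactly when the centre of $v$ lies on $G$. Write $\deg_zD$ for the $z$-component of the multidegree of $D$. The divisor of the nonzero function $P\circ\varphi^n$ has total $z$-degree zero, while the poles of $x_{l,n}$ have total $z$-degree $\deg_zx_{l,n}$. Summing over all irreducible hypersurfaces, we find
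$$\sum_D\deg_zD\cdot(\varphi_*^n\ord_D)(G)=\mathbf g\cdot\mathbf d_n.\eqno(4)$$
When $G$ is given by fixing the value of one coordinate, this is Halburd's count of preimages.

\sect{3. Obtaining the degrees for an arbitrary mapping}

Let $A_j$ and $B_j$ be the divisors of zeros and of poles of $F_j$ on $\mathcal X$. They have the same multidegree and no common component. The quantity
$$\beta_j(v)=\min\big(v(A_j),v(B_j)\big)$$
measures the indeterminacy $0/0$ met in computing $F_j$. It vanishes when $v$ is regular. Since $v(F_j)=v(A_j)-v(B_j)$, we always have
$$\max(0,-v(F_j))=v(B_j)-\beta_j(v).\eqno(5)$$
The algorithm takes the following integer matrices as input.

\smallskip
-- The $N\times N$ matrix $e$, whose $j$th row lists the degrees of $F_j$ in the $N$ variables.

-- The $r\times N$ matrix $p$, whose $i$th row is the multidegree of $E_i$.

-- For $k\ge1$, the $N\times r$ matrix $b_k$ with entries $(b_k)_{ji}=\beta_j(v_{i,k})$.

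-- For $k\ge1$, the $r\times r$ matrix $c_k$ with entries $(c_k)_{hi}=v_{i,k}(E_h)$.

\smallskip\noindent
The $i$th columns of $b_k$ and $c_k$ are set to zero for $k\ge\ell_i$. We write $b(t)=\sum_kb_kt^k$ and $c(t)=\sum_kc_kt^k$.

\stat{Theorem 1}{\sl For every dominant rational mapping, the degrees are given by the recursion
$$\mathbf Z_n=p\,\mathbf d_n-\sum_{k=1}^nc_k\mathbf Z_{n-k},\qquad
\mathbf d_{n+1}=e\,\mathbf d_n-\sum_{k=1}^nb_k\mathbf Z_{n-k}\qquad(n\ge0),\eqno(6)$$
where $\mathbf d_0$ is the unit vector corresponding to $z$. Equivalently,}
$$\sum_{n\ge0}\mathbf d_nt^n=\Big(I-te+t\,b(t)\big(I+c(t)\big)^{-1}p\Big)^{-1}\mathbf d_0.\eqno(7)$$

\pf Put $v_{D,n}=\varphi_*^n\ord_D$. Define $Z_{i,n}$ as the sum of $m\deg_zD$ over all $D$ for which $v_{D,n}$ is a multiple $m\,\ord_{E_i}$ of $\ord_{E_i}$. This sum is finite by (4). It gives a precise meaning to the number of spontaneous entries into the $i$th singularity at step $n$.

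Suppose that $v_{D,n}$ is not regular. Since $v_{D,0}$ is regular, there is a last time $n-k<n$ at which the valuation was regular. It ceased to be so at the next step, hence $v_{D,n-k}=m\,\ord_{E_i}$ for a unique pair $(i,m)$. Therefore $v_{D,n}=m\,v_{i,k}$ with $1\le k<\ell_i$. Conversely, if $v_{D,n-k}=m\,\ord_{E_i}$ and $1\le k<\ell_i$, then $v_{D,n}$ is not regular and $n-k$ is its last regular time. So for any function $\psi$ of valuations with $\psi(mv)=m\psi(v)$,
$$\sum_{D:\ v_{D,n}\ \text{not regular}}\deg_zD\cdot\psi(v_{D,n})=\sum_{i=1}^r\ \sum_{1\le k\le n,\ k<\ell_i}\psi(v_{i,k})\,Z_{i,n-k}.\eqno(8)$$

Take $G=E_h$ in (4). The regular valuations contribute $Z_{h,n}$, and the others are given by (8) with $\psi(v)=v(E_h)$. This is the first equation of (6).

Next apply (5) to $v_{D,n}$, multiply by $\deg_zD$ and sum over $D$. The left-hand side counts the poles of $x_{j,n+1}$, and so gives its degree. The terms $v(B_j)$ add up to $(e\,\mathbf d_n)_j$ by (4). The terms $\beta_j(v)$ vanish for regular $v$, so their sum is (8) with $\psi=\beta_j$. This is the second equation of (6).

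Multiplying (6) by $t^n$, summing and eliminating $\mathbf Z$ gives (7). The inverses exist because both matrices equal $I$ at $t=0$.\done

The system (6) is triangular in time, so it always closes. Only the exceptional hypersurfaces are followed, only forwards, and only until the lost freedom is recovered. In particular, one does not have to search for the possible entries into cyclic or anticonfined patterns. The proof of (6) applies unchanged to a non-autonomous mapping, the $E_i$ and the matrices then depending on time.

For the recurrence (1) only the last row of $b$ is nonzero, and we keep the name $b(t)$ for that row. Let $e_j=\deg_{x_j}F$ for $0\le j<N$. Let $p(t)$ be the column with entries $\sum_jp_{ij}t^{N-1-j}$, where $p_{ij}$ is the degree of $E_i$ in $x_j$. Since $d_0=\dots=d_{N-2}=0$ and $d_{N-1}=1$, the recursion (6) gives
$$\mathcal D(t):=\sum_{n\ge0}d_{n+N-1}t^n=\frac1{1-\sum_je_jt^{N-j}+t\,b(t)\big(I+c(t)\big)^{-1}p(t)}.\eqno(9)$$

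\stat{Corollary}{\sl If all patterns are confined, the degrees $\mathbf d_n$ obey a linear recurrence and $\lambda$ is an algebraic integer, whether or not the mapping is invertible. The first $n$ degrees then cost $O(n)$ integer operations, and the $n$th alone costs $O(\log n)$.}

\pf Here $b$ and $c$ are polynomials. The entries of (7) are thus quotients of integer polynomials, with denominators equal to 1 at $t=0$. The number $\lambda$ is the largest of their growth rates as $z$ runs over the initial variables. The last bound follows by repeated squaring of the companion matrix of the recurrence.\done

For comparison, the tableau of [6] has of the order of $n^2$ cells. It remains to show that for a recurrence the single choice $z=x_{N-1}$ loses nothing.

\stat{Theorem 2}{\sl For the recurrence {\rm(1)}, put $S=\sum_je_j$ and $W_n=\max(d_n,\dots,d_{n+N-1})$. Then
$$W_n\le\delta_n\le N^2S^N\,W_{n-N}\qquad(n\ge N).$$
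Hence $\lambda=\lim W_n^{1/n}=\limsup d_n^{1/n}$, and $1/\lambda$ is the radius of convergence of {\rm(9)}. Moreover, for $a\ge0$, we have $\delta_n=O(n^a)$ if and only if $d_n=O(n^a)$.}

\pf The first inequality is clear. For the second we use a standard bound. If rational functions $R_l$ of one variable are substituted into a rational function of degree $g_l$ in its $l$th argument, the result has degree at most $\sum_lg_l\deg R_l$. Applied to (1), this gives $W_{n+1}\le SW_n$.

Let $d_n^{(j)}=\deg_{x_j}x_n$, and set $d_n^{(-1)}=0$. The function $x_{n+1}$ is obtained from $x_n$ by replacing the arguments $(x_0,\dots,x_{N-1})$ with $(x_1,\dots,x_{N-1},F)$. Therefore
$$d^{(j)}_{n+1}\le d_n^{(j-1)}+e_jd_n.$$
Iterating, we get $d_n^{(j)}\le\sum_{i=0}^je_{j-i}d_{n-1-i}\le SW_{n-N}$ for $n\ge N$. Finally, putting the components of $\varphi^n$ over a common denominator,
$$\delta_n\le\sum_{i,j=0}^{N-1}d^{(j)}_{n+i}\le NS\sum_{i=0}^{N-1}W_{n+i-N}\le N^2S^NW_{n-N}.$$
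The remaining statements follow at once.\done

The upper limit cannot be replaced by a limit: for $x_{n+2}=x_n^2$ every second $d_n$ is zero.

\sect{4. A selection of examples}

The first three examples show how (9) is used. The last one leads to the results of the next section.

\sub{An integrable mapping}

For (2) we have $e_0=e_1=1$ and $p(t)=(1,1)^T$. The function $F=(y+1)/(xy)$ is indeterminate at $(0,-1)$ and $(\infty,0)$. From (3) we read off
$$b(t)=(t^4+t^5,\ t^3),\qquad c(t)=\begin{pmatrix}t^5&0\\ t+t^4&t^3\end{pmatrix}.$$
Formula (9) gives
$$\mathcal D(t)=\frac{(1+t^3)(1+t^5)}{(1-t)(1-t^2)(1-t^7)}=1+t+2t^2+3t^3+4t^4+6t^5+7t^6+10t^7+\cdots,$$
in agreement with [6]. The period 7, which there has to be supplied through the cyclic pattern, is here an output.

\sub{A mapping whose patterns are too short to be balanced}

Consider the classical mapping
$$\frac{(x_{n+2}+x_{n+1}-2\zeta)(x_{n+1}+x_n-2\zeta)}{(x_{n+2}+x_{n+1})(x_{n+1}+x_n)}=\frac{f(x_{n+1})}{g(x_{n+1})},$$
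where $f=((y-\zeta)^2-\omega_1^2)((y-\zeta)^2-\omega_2^2)$ and $g=(y^2-\omega_3^2)(y^2-\omega_4^2)$. We assume that $\zeta\ne0$ and that the eight roots of $fg$ are distinct. With $u=x+y$ we have
$$F=-y+\frac{2\zeta g\,(u-2\zeta)}{g\,(u-2\zeta)-fu}.$$
This has degrees $e_0=1$ and $e_1=4$. As a homography in $x$ its determinant is $-4\zeta^2fg$, so the exceptional lines are the eight lines $y=s$ with $(fg)(s)=0$.

Starting from $x_1=s+\epsilon$ one finds $x_2=s'+\sigma\epsilon+\cdots$, where $\sigma$ is a non-constant function of $x_0$. Here $s'=-s$ for a root of $g$, and $s'=2\zeta-s$ for a root of $f$. At the next step the denominator of $F$ vanishes to first order, and $x_3$ is finite and depends on $\sigma$. So every $\ell_i$ equals 2.

Balancing the singular values yields only eight equations for nine unknown sequences. This is the kind of obstruction noted in [7], which is overcome in [12] with auxiliary divisors. In (9) we simply have $b(t)=t(1,\dots,1)$ and $p(t)=(1,\dots,1)^T$, while $c(t)$ is $t$ times a permutation matrix. Hence
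$$\mathcal D(t)=\Big(1-4t-t^2+\frac{8t^2}{1+t}\Big)^{-1}=\frac{1+t}{(1-t)^3},\qquad d_n=n^2.$$

\sub{A non-invertible mapping}

The mapping $x_{n+2}+x_{n+1}=x_{n+1}^{-m}+x_n^{-m}$ is treated in [6] by means of an anticonfined pattern with fractional multiplicities. Here $e_0=m$ and $e_1=m+1$. The divisor of poles of $F$ is $m\{x=0\}+m\{y=0\}+\{y=\infty\}$, and the exceptional lines are $y=0$ and $y=\infty$.

From $x_1=\epsilon$ we get $x_2\sim\epsilon^{-m}$ and $x_3\to-x_0^{-m}$. Thus $\ell_1=2$, and (5) gives $\beta(v_{1,1})=2m$. From $x_1=1/\epsilon$ we get simple poles for ever, with $\beta=0$. Neither pattern meets $y=0$. Therefore
$$\mathcal D(t)=\frac1{1-(m+1)t-mt^2+2mt^2}=\frac1{(1-t)(1-mt)},$$
and $\lambda=m$ by Theorem 2.

\sub{Mappings whose singularities compute}

A {\sl counter machine} has finitely many states and finitely many counters, which hold non-negative integers. In each state it tests whether a specified counter is positive. According to the outcome, it moves to a specified state and adds a specified integer vector to the counters. These vectors are non-negative, except that a counter just found positive may be lowered by 1. We also allow one designated counter to be added to another at every step.

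We encode a configuration as a vector $s=(s_1,\dots,s_M)$, made up of the indicators (0 or 1) of the states, followed by the counters. If state $i$ tests the counter $s_{\gamma(i)}$, then
$$\mu_i(s)=\min(s_i,s_{\gamma(i)})$$
equals 1 when the machine is in state $i$ and the test is positive, and equals 0 otherwise. One step of the machine is therefore
$$s\mapsto\Phi(s)=Ls+\sum_i\mu_i(s)\,\mathbf g_i.\eqno(10)$$
Here $L$ is the non-negative integer matrix describing the step when the outcome is zero, and the integer vectors $\mathbf g_i=(g_{ij})_j$ are the corrections for a positive outcome. Let $s^{(1)},s^{(2)},\dots$ be a run. Its $k$th outcome is $\theta_k=\sum_i\mu_i(s^{(k)})\in\{0,1\}$.

We shall realise (10) by orders of poles. Piecewise linear simulation of machines is classical [20], and the ultradiscrete calculation of multiplicities is used in [16]. We remove the subtractions by means of a common offset, a device found in [21].

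Add an index $j=0$, with $s_0=0$, $L_{0l}=0$ and $g_{i0}=0$. Choose an integer $\kappa\ge1$ such that all $g_{ij}\ge-\kappa$, and put
$$Q_j(X)=X_0^{\nu_j}\prod_{l=1}^MX_l^{L_{jl}}\prod_i(X_i+X_{\gamma(i)})^{\kappa+g_{ij}},\qquad0\le j\le M.$$
The exponents $\nu_j\ge1$ are chosen so that all the $Q_j$ have the same degree $K\ge\kappa+2$. Take an integer $h\ge\max_js_j^{(1)}$, and consider the three-point system
$$X_{j,n+1}=X_{j,n-1}+Q_j(X_n)+X_{0,n}^{\,s^{(1)}_j-h},\qquad0\le j\le M.\eqno(11)$$
It defines a birational mapping $\varphi$ of $\mathbb C^{2M+2}$, with initial variables $X_{j,-1}$ and $X_{j,0}$.

\stat{Theorem 3}{\sl The degrees of {\rm(11)} are given by
$$\sum_{n\ge0}\delta_nt^n=\frac1{\Delta(t)},\qquad\Delta(t)=1-(K+h)t+\kappa\sum_{k\ge1}\theta_kt^{k+1}.\eqno(12)$$
The number $1/\lambda$ is the only zero of $\Delta$ in the disc $|t|<1/2$.}

\pf All iterates are quotients of polynomials with non-negative coefficients. Along $X_{0,0}=0$, and along the hyperplane at infinity of $\mathbb P^{2M+2}$, leading terms therefore never cancel: the pole order of a sum is the largest of the pole orders of its terms.

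We first compute the pattern of $X_{0,0}=0$. Define $a_1=h$ and $a_{k+1}=Ka_k-\kappa\theta_k$. This sequence is positive and increasing. We claim that for $k\ge1$ the pole order of $X_{j,k}$ is
$$a_k-s_j^{(k)}\ge0.$$
For $k=1$ this follows from the last term of (11). Assume it up to $k$. Then $X_{i,k}+X_{\gamma(i),k}$ has pole order $a_k-\mu_i(s^{(k)})$. By (10), $Q_j(X_k)$ has pole order
$$Ka_k-(Ls^{(k)})_j-\sum_i(\kappa+g_{ij})\mu_i(s^{(k)})=a_{k+1}-s_j^{(k+1)}.$$
This is at least $a_k$, because $\nu_j\ge1$ and no factor of $Q_j$ has negative pole order. The other two terms of (11) have pole order at most $a_k$. The claim follows.

Along the hyperplane at infinity, every $X_{j,n}$ with $n\ge0$ has pole order $K^n$, by homogeneity.

Now let $D$ be an irreducible hypersurface of $\mathbb C^{2M+2}$. The mapping $\varphi$ is a local isomorphism of affine space wherever $X_0\ne0$. So all iterates are finite along $D$ up to the first time $\tau\ge0$, if there is one, at which $X_{0,\tau}$ vanishes on $D$. At that time $\varphi_*^\tau\ord_D$ is the order along $X_0=0$. The zero is thus simple and is followed by the pattern just computed, in which $X_0$ never vanishes again.

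It follows that along every hypersurface of $\mathbb P^{2M+2}$, no component of $\varphi^n$ has a higher pole than $X_{0,n}$. Hence $\delta_n$ is the degree of the divisor of poles of $X_{0,n}$, and so also of its divisor of zeros. The latter consists exactly of the $D$ with $\tau=n$. Counting the poles, we obtain
$$\delta_n=K^n+\sum_{k=1}^na_k\delta_{n-k}.$$
Since $(1-Kt)\sum_ka_kt^k=ht-\kappa\sum_k\theta_kt^{k+1}$, this is (12).

On $|t|=1/2$ we have $|1+\kappa\sum_k\theta_kt^{k+1}|\le1+\kappa/2<(K+h)/2$. By Rouch\'e's theorem $\Delta$ has exactly one zero in the disc. That zero is positive because $\Delta(0)>0>\Delta(1/2)$, so it is the radius of convergence $1/\lambda$.\done

As an illustration, take a machine with two states and two counters. In state $i$ it tests counter $i$. If the test is positive, it lowers that counter by 1 and adds 2 to the other. If not, it adds 1 to the other counter and changes state. Started in state 1 with empty counters, it has $\theta_k=0$ exactly for $k=1,3,7,15,\dots$. Taking $\kappa=h=1$ and $K=5$, and using bars for the shifts of $n$, the system (11) reads
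\begin{align*}
\overline x&=\underline x+x^3(y_1+z_1)(y_2+z_2)+1/x,\\
\overline y_1&=\underline y_1+x^2y_2(y_1+z_1)^2+1,&
\overline z_1&=\underline z_1+xz_1y_2(y_2+z_2)^2+1/x,\\
\overline y_2&=\underline y_2+x^2y_1(y_2+z_2)^2+1/x,&
\overline z_2&=\underline z_2+xz_2y_1(y_1+z_1)^2+1/x.
\end{align*}
Its degrees $1,6,36,215,1284,7667,\dots$ are the coefficients of $1/\Delta$, where
$$\Delta(t)=1-6t+\frac{t^2}{1-t}-\sum_{j\ge1}t^{2^j}.$$
By Mahler's theorem [22], $\sum_j\alpha^{2^j}$ is transcendental for every algebraic $\alpha$ with $0<|\alpha|<1$. So this mapping has a transcendental dynamical degree. The examples of [14,\,15], where $\lambda$ is also determined by a power series equation, have much lower dimension, but their transcendence proofs are far harder.

\sect{5. What the singularities cannot tell us}

Theorem 1 gives any finite number of degrees from finite pieces of the patterns. We now show that the step from there to the exact behaviour for all $n$ cannot be automated.

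\stat{Theorem 4}{\sl For each of the following questions there is an $N$ such that no algorithm answers it for all birational mappings of $\mathbb C^N$ with rational coefficients.

{\rm(a)} Is the dynamical degree an algebraic number?

{\rm(b)} Do the degrees $\delta_n$ eventually obey a linear recurrence with constant coefficients?

{\rm(c)} Do two given mappings have the same dynamical degree?

{\rm(d)} Do two given mappings have the same degree sequence?

{\rm(e)} Is the pattern of a given exceptional hypersurface confined?}

\medskip
We use Minsky's theorem [23]. There is a fixed counter machine $\mathcal M$, whose instructions only test counters or change them by one, with the following property. It is undecidable whether $\mathcal M$ reaches its halting state when started with a given integer in its first counter and zero in the others. In both constructions below this integer affects only some exponents of the mapping, so the dimension is fixed.

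\sub{Proof of {\rm(a)--(d)}}

Give $\mathcal M$ three new counters $\mathsf A,\mathsf B,\mathsf C$, with initial values $1,0,0$, and let $\mathsf C$ be added to $\mathsf A$ at every step. Before each instruction of $\mathcal M$ insert a pause made of three successive loops:

\smallskip
-- while $\mathsf A>0$, lower $\mathsf A$ and raise $\mathsf B$ by 1;

-- while $\mathsf B>0$, lower $\mathsf B$ and raise $\mathsf C$ by 1;

-- while $\mathsf C>0$, lower $\mathsf C$ by 1.

\smallskip\noindent
A pause that starts from $(n,0,0)$ lasts $3(n+1)$ steps. It begins with $n$ positive outcomes and ends at $(n^2+n,0,0)$. The successive pauses thus start from values $n_j$ with $n_{j+1}=n_j^2+n_j$, and the $j$th pause begins at a time $O(n_{j-1})$.

We complete the machine in two ways. In the halting state, version 0 tests $\mathsf C$ for ever and version 1 tests $\mathsf A$ for ever, neither changing anything. Let $\varphi_0$ and $\varphi_1$ be the corresponding mappings (11), built with the same $\kappa$, $K$ and $h$. Let $\Delta_0$ and $\Delta_1$ be their series (12).

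Suppose that $\mathcal M$ halts. Then $\theta_k$ is eventually 0 for $\varphi_0$ and eventually 1 for $\varphi_1$. Both series are rational functions over $\mathbb Q$, so the degrees obey linear recurrences and the dynamical degrees are algebraic. The two runs agree until the halt, so $\Delta_1>\Delta_0$ on $(0,1/2)$. The two dynamical degrees therefore differ, and so do the degree sequences.

Suppose that $\mathcal M$ does not halt. Then $\Delta_0=\Delta_1$, so the degree sequences and the dynamical degrees coincide. We show, by Liouville's argument, that $\alpha=1/\lambda$ is transcendental. The set $J=\{k:\theta_k=0\}$ is infinite. Because of the pauses, the ratio $k'/k$ of consecutive elements of $J$ is unbounded. If $\alpha$ were algebraic, the equation $\Delta_0(\alpha)=0$ would put $\xi=\sum_{k\in J}\alpha^k$ in the number field $\mathbb Q(\alpha)$. For consecutive elements $k<k'$ of $J$, the number
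$$\xi_k=\xi-\sum_{i\in J,\ i\le k}\alpha^i$$
would lie in this field and satisfy $0<\xi_k\le2\alpha^{k'}$. Its denominator and all its conjugates are bounded by $C^k$, for a constant $C$. The norm of a nonzero algebraic integer is at least 1 in modulus, so $\xi_k\ge C_1^{-k}$ for another constant $C_1$. This bounds $k'/k$, a contradiction. Thus $\lambda$ is transcendental. In particular the integers $\delta_n$ obey no linear recurrence, since their generating function would then be rational over $\mathbb Q$.

An algorithm for any of (a)--(d) would therefore decide whether $\mathcal M$ halts.\done

\sub{Proof of {\rm(e)}}

The idea is to let the singularity run the machine and, if it halts, run it backwards. We first make the machine reversible by recording its history, following Bennett [24] and Morita [25]. We give the construction, since we need a particular form of it.

Add to $\mathcal M$ a starting state, never revisited, whose transition loads the input into the empty counters. Number the transitions $0,\dots,q-1$, with $q\ge2$, and add two counters $\mathsf H,\mathsf T$, initially zero. After transition $j$, whose target is state $i$, the new machine reaches $i$ through the following extra states.

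\smallskip
-- It first enters a state $P_j$. There, while $\mathsf H>0$, it lowers $\mathsf H$ and raises $\mathsf T$ by 1. When $\mathsf H=0$ it moves to $R_{i,j}$.

-- In $R_{i,l}$ with $1\le l<q$, it raises $\mathsf H$ by 1 and moves to $R_{i,l-1}$.

-- In $R_{i,0}$, if $\mathsf T>0$, it lowers $\mathsf T$, raises $\mathsf H$ and moves to $R_{i,q-1}$. If $\mathsf T=0$ it moves to state $i$.

\smallskip\noindent
The net effect is $\mathsf H\mapsto q\mathsf H+j$, with $\mathsf T$ back at zero. Along a run, the previous step is now determined by the present state and at most one test. In $P_j$, it was transition $j$ if $\mathsf T=0$, and the loop otherwise. In $R_{i,l}$, it came from $P_l$ if $\mathsf H=0$, and from the preceding state of the cycle otherwise. An original state $i$ is entered only from $R_{i,0}$.

Consequently there is a map $\Phi^-$ such that $\Phi^-(s^{(k)})=s^{(k-1)}$ up to and including the time of the halt. Like $\Phi$ in (10), it has components that are integer combinations of coordinates and of minima of two coordinates. We choose its value in the starting state so that $\Phi^-(s^{(1)})=s^{(0)}:=0$. In the halting state we let $\Phi(s)=s$.

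Put $\Gamma=\Phi+\Phi^-$. From its component $\Gamma_j$ we form a rational function $Y_j(X)$, by replacing $s_l$ with $X_l$, minima with sums, and integer combinations with products of powers. Consider the birational mapping
$$X_{j,n+1}\,X_{j,n-1}=Y_j(X_n),\qquad1\le j\le M.\eqno(13)$$
Let $v_{s,s'}$ be the monomial valuation that gives the weights $s$ to $X_{n-1}$ and $s'$ to $X_n$. Its value on a polynomial is the least weight of a monomial that occurs, and $v_{s,s'}(Y_j(X_n))=\Gamma_j(s')$.

In multi-index notation, (13) turns a polynomial $\sum_If_I(X_n)X_{n+1}^I$ into $\sum_If_I(X_n)Y(X_n)^IX_{n-1}^{-I}$. Different $I$ give different monomials in $X_{n-1}$, so nothing cancels, and
$$\varphi_*v_{s,s'}=v_{s',\,\Gamma(s')-s}.$$
Since $s^{(1)}$ is a unit vector, $v_{0,s^{(1)}}$ is the order along a coordinate hyperplane $E$. Its successive images are $v_{s^{(k)},s^{(k+1)}}$, $k\ge1$, as long as the machine runs. Each of these gives positive weight to at least two coordinates, namely a state indicator in each configuration, and so is not regular. Thus $E$ is exceptional, and its pattern is unconfined if $\mathcal M$ never halts.

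If the halting state is reached at time $T$, then $\Gamma(s^{(T)})=s^{(T)}+s^{(T-1)}$. The sequence of weights is then reflected:
$$0,\ s^{(1)},\dots,s^{(T-1)},\ s^{(T)},\ s^{(T)},\ s^{(T-1)},\dots,s^{(1)},\ 0.$$
It ends with $v_{s^{(1)},0}$, which is regular. So the pattern of $E$ is confined if and only if $\mathcal M$ halts.\done

\sect{6. Conclusion}

The calculation of degrees from singularities, introduced by Halburd and made algorithmic in [6], takes an exact form for every dominant rational mapping. One needs only the patterns of the finitely many exceptional hypersurfaces. The recursion (6) always closes, and it is solved by (7). For recurrences of any order, the degree in the last initial value gives the true dynamical degree. This answers the two questions of [6] on higher-order mappings and on rational non-invertible ones.

The patterns themselves are another matter. Any finite part of them can be computed, but no general procedure can tell whether a pattern ends. Likewise the dynamical degree can be approximated as closely as one wishes [13], yet two dynamical degrees cannot in general be tested for equality.

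Two questions remain. We have made no attempt to minimise the dimension in Theorem 4, and it would be interesting to know the lowest order at which confinement becomes undecidable. Moreover, all the mappings (11) have $\lambda>2$, so our results do not settle whether integrability itself, in the sense $\lambda=1$, is decidable.

\sect{References}

\begin{description}
\item{[1]} B. Grammaticos, A. Ramani and V. Papageorgiou, Phys. Rev. Lett. 67 (1991) 1825.
\item{[2]} J. Hietarinta and C. Viallet, Phys. Rev. Lett. 81 (1998) 325.
\item{[3]} M.P. Bellon and C.-M. Viallet, Commun. Math. Phys. 204 (1999) 425.
\item{[4]} J. Diller and C. Favre, Amer. J. Math. 123 (2001) 1135.
\item{[5]} R.G. Halburd, Proc. R. Soc. A 473 (2017) 20160831.
\item{[6]} B. Grammaticos, A. Ramani, A.S. Carstea and R. Willox, {\sl A fast algorithmic way to calculate the degree growth of birational mappings} (2025) arXiv:2501.05650.
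\item{[7]} A. Ramani, B. Grammaticos, R. Willox and T. Mase, J. Phys. A 50 (2017) 185203.
\item{[8]} T. Mase, R. Willox, A. Ramani and B. Grammaticos, {\sl Singularity confinement as an integrability criterion} (2018) arXiv:1810.02693.
\item{[9]} T. Mase, {\sl Exact calculation of degrees for lattice equations: a singularity approach} (2024) arXiv:2402.16206.
\item{[10]} E. Bedford and K. Kim, J. Geom. Anal. 14 (2004) 567.
\item{[11]} J. Alonso, Yu.B. Suris and K. Wei, {\sl Dynamical degrees of birational maps from indices of polynomials with respect to blow-ups}, I and II, preprints (2023).
\item{[12]} T. Takenawa, {\sl Degree growth, orbit graphs, and functoriality for birational dynamical systems} (2026) arXiv:2606.29274.
\item{[13]} J. Xie, {\sl Algebraic dynamics and recursive inequalities} (2024) arXiv:2402.12678.
\item{[14]} J.P. Bell, J. Diller and M. Jonsson, Acta Math. 225 (2020) 193.
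\item{[15]} J.P. Bell, J. Diller, M. Jonsson and H. Krieger, Proc. London Math. Soc. 128 (2024) e12573.
\item{[16]} R. Willox, B. Grammaticos and A. Ramani, {\sl The trouble with deautonomising higher order maps} (2026) arXiv:2602.04147.
\item{[17]} P. Koiran, Discrete Math. Theor. Comput. Sci. 4 (2001) 351.
\item{[18]} J. Bell, {\sl An undecidable problem in dynamics} (2026) arXiv:2610.22123.
\item{[19]} {\sl Positivity is undecidable for polynomial maps} (2026) arXiv:2612.22225.
\item{[20]} P. Koiran, M. Cosnard and M. Garzon, Theor. Comput. Sci. 132 (1994) 113.
\item{[21]} N. Balaji, S. Kiefer, P. Novotn\'y, G.A. P\'erez and M. Shirmohammadi, {\sl On the complexity of value iteration}, Proc. ICALP (2019).
\item{[22]} K. Mahler, Math. Ann. 101 (1929) 342.
\item{[23]} M.L. Minsky, {\sl Computation: Finite and Infinite Machines}, Prentice-Hall (1967).
\item{[24]} C.H. Bennett, IBM J. Res. Dev. 17 (1973) 525.
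\item{[25]} K. Morita, Theor. Comput. Sci. 168 (1996) 303.
\end{description}

\end{document}
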